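\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rank}

\title[Subfields of generic surfaces]{Subfields of the function field of a generic surface in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

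\begin{document}

\begin{abstract}
We study dominant rational maps from generic surfaces in characteristic \(p\) by means of monodromy and deformation theory. We prove that a separable dominant rational map from a very general surface of degree at least five in \(\PP^3\) is either birational or has rational target. This establishes the Guerra--Pirola conjecture for separable maps in every positive characteristic, in the strong form obtained by Lee and Pirola over the complex numbers.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let \(k\) be an algebraically closed field and \(X\) a variety over \(k\). A dominant rational map \(X\dashrightarrow Y\) is \emph{separable} if the extension \(k(X)/k(Y)\) is separably generated. We call a hypersurface \emph{very general} if the coefficients of its equation are algebraically independent over the prime field.

Every variety dominates a projective space, and one expects a very general surface of large degree to dominate nothing else. Guerra and Pirola~\cite{GP} conjectured that a very general complex surface of degree \(d\geq5\) in \(\PP^3\) admits no non-birational dominant map to a surface of general type, and they proved this for \(d\leq 11\). Lee and Pirola~\cite{LP} settled all degrees, showing moreover that the target of any non-birational dominant map is rational. Morphisms from complex hypersurfaces of higher dimension were studied by Lee, Luo and Zhang~\cite{LLZ}. These works rest on Hodge theory and on the geometry of complex varieties. They do not apply in characteristic \(p\), where neither the map nor its target need lift to characteristic zero. We know of no earlier solution there.

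Our main result solves the problem for separable maps, with no restriction on the characteristic or on the degree of the map.

\begin{theorem}[= Theorem~\ref{theorem:surface}]
\label{theorem:main}
Let \(k\) be algebraically closed of characteristic \(p>0\), and let \(X\subset\PP^3_k\) be a very general surface of degree \(d\geq5\). If \(f\colon X\dashrightarrow Y\) is a separable dominant rational map, then either \(f\) is birational or \(Y\) is rational.
\end{theorem}

Thus every proper subfield of \(k(X)\) that contains \(k\), and over which \(k(X)\) is separable, is purely transcendental. The statement is false without separability, and it implies the theorem of Lee and Pirola by reduction modulo \(p\); see Remark~\ref{remark:scope}. It also gives a L\"uroth theorem for hypersurfaces of higher dimension.

\begin{theorem}[= Theorem~\ref{theorem:higher}]
Let \(X\subset\PP^{n+1}_k\) be a very general hypersurface of degree \(d\geq5\), where \(n\geq3\) and \(\operatorname{char}k>0\). Every curve or surface separably dominated by \(X\) is rational.
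\end{theorem}

The proof follows the two-step plan of \cite{GP,LP}: first reduce to targets of geometric genus zero, then compare numbers of moduli. For the first step we use the fact that the identity component of a monodromy group survives any finitely generated extension of the base field. Katz and Sarnak~\cite[Ch.~11]{KS} used this to rule out automorphisms of generic hypersurfaces. In characteristic \(p\), a holomorphic \(2\)-form need not be detected by \(\ell\)-adic cohomology. We connect the two through the slope zero part of crystalline cohomology, and obtain the following criterion in Section~\ref{sec:criterion}.

\begin{theorem}[= Theorem~\ref{theorem:criterion}]
Let \(X\) be a geometric generic fiber of a smooth projective family of surfaces over \(\overline{\FF}_p\). Assume the following.
\begin{itemize}
\item The primitive cohomology has dimension at least \(2\) and is irreducible under the identity component of the monodromy group.
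\item Frobenius is bijective on \(\HH^2(X_t,\OO_{X_t})\) for one closed fiber \(X_t\).
\item \(X\) is simply connected, \(K_X\) is very ample, and \(\Aut(X)\) is trivial.
\end{itemize}
Then every separable dominant rational map from \(X\) to a smooth projective surface with \(p_g>0\) is birational.
\end{theorem}

Targets with \(p_g=0\) are treated in Section~\ref{sec:surfaces}. Lee and Pirola count moduli using plane curves mapped to \(Y\). We use instead the Jacobian determinant \(r\) of \(f\). It annihilates every first-order deformation of \(X\) along which the map to \(Y\) persists. This forces the rank of multiplication by \(r\) in the Jacobian ring to be at most \(h^1(Y,T_Y)\). The argument involves only Zariski tangent spaces, so it is unaffected by inseparability of parameter spaces.

We bound this rank from below on a single surface of Fermat type. We bound \(h^1(Y,T_Y)\) from above by pulling differential forms back to \(X\). This replaces the theorems of Bogomolov and Kodaira, which fail in characteristic \(p\), and it needs no analysis of elliptic or quasi-elliptic fibrations. The two bounds are incompatible.

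Quartic surfaces, and targets of dimension at least three, are not covered by our results.

\section{A criterion of birationality}
\label{sec:criterion}

\begin{situation}
\label{situation:family}
Let \(k_0=\overline{\FF}_p\). Consider a smooth projective family \(\pi\colon\mathcal X\to B\) of connected surfaces over a smooth connected \(k_0\)-variety, with a relatively ample class \(h\). Let \(k\) be an algebraically closed extension of \(k_0(B)\), and let \(X\) be the fiber over \(k\).

Fix a prime \(\ell\neq p\), and let \(V\subset\HH^2(X,\QQ_\ell)\) be the orthogonal complement of \(h\). We write \(G^\circ\) for the identity component of the Zariski closure of the image of \(\pi_1(B)\) in \(\mathrm{GL}(V)\).
\end{situation}

\begin{theorem}
\label{theorem:criterion}
In Situation~\textup{\ref{situation:family}}, suppose that:
\begin{enumerate}
\item\label{item:monodromy} \(\dim V\geq2\), and \(G^\circ\) acts irreducibly on \(V\);
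\item\label{item:ordinary} Frobenius is bijective on \(\HH^2(X_t,\OO_{X_t})\) for some closed point \(t\in B\);
\item\label{item:geometry} \(X\) is simply connected, \(K_X\) is very ample, and \(\Aut(X)\) is trivial.
\end{enumerate}
Then \(X\) has Picard number one, and every separable dominant rational map \(f\colon X\dashrightarrow Y\) to a smooth projective surface with \(p_g(Y)>0\) is birational.
\end{theorem}

Hypothesis~\eqref{item:ordinary} is used through the following lemma. For a smooth projective surface \(Z\), we write \(\HH^2_{\mathrm{cris}}(Z)\) for crystalline cohomology with \(p\) inverted.

\begin{lemma}
\label{lemma:slope}
Let \(Z\) be a simply connected smooth projective surface over \(k\). If the Cartier operator is bijective on \(\HH^0(Z,K_Z)\), then the slope zero part of \(\HH^2_{\mathrm{cris}}(Z)\) has dimension \(p_g(Z)\).
\end{lemma}

\begin{proof}
By Serre duality, Frobenius is bijective on \(\HH^2(Z,\OO_Z)\). The Artin--Schreier sequence identifies \(\HH^i(Z,\ZZ/p)\) with the Frobenius invariants of \(\HH^i(Z,\OO_Z)\). Hence \(\HH^2(Z,\ZZ/p)\) has dimension \(p_g(Z)\), and \(\HH^3(Z,\ZZ/p)=0\). Also \(\HH^1(Z,\ZZ/p)=0\), since \(Z\) is simply connected. It follows that \(\HH^2(Z,\ZZ_p)\) is free of rank \(p_g(Z)\). Finally, \(\HH^2(Z,\QQ_p)\) is the space of Frobenius invariants of \(\HH^2_{\mathrm{cris}}(Z)\) by \cite[II.5]{Ill79}, and its dimension is that of the slope zero part.
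\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
For a smooth projective surface \(Z\), let \(T_\ell(Z)\) and \(T_{\mathrm{cris}}(Z)\) be the orthogonal complements of the divisor classes in \(\HH^2(Z,\QQ_\ell)\) and \(\HH^2_{\mathrm{cris}}(Z)\). Both have dimension \(b_2(Z)-\rho(Z)\), because the Betti numbers of the two theories agree~\cite{KM}. Divisor classes have slope one, so the slope zero part lies in \(T_{\mathrm{cris}}(Z)\). These spaces are unchanged by blowing up points. By the projection formula, pullback along a generically finite surjective morphism injects them into their counterparts.

Let \(L\subset k\) be a finitely generated extension of \(k_0(B)\). The absolute Galois group of \(L\) has open image in that of \(k_0(B)\). So the Zariski closure of its image in \(\mathrm{GL}(V)\) contains \(G^\circ\), and \(V\) is an irreducible Galois module over \(L\). Choosing \(L\) so that generators of the N\'eron--Severi group are defined over it, we see that \(V\) contains no non-zero combination of divisor classes. Thus \(\rho(X)=1\) and \(T_\ell(X)=V\).

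Now let \(f\) be as in the statement. It is defined on the complement \(X^\circ\) of a finite set, and \(X^\circ\) is simply connected by purity. Hence \(f\) lifts to every connected finite \'etale cover of \(Y\). These covers therefore have degree at most \(\deg f\), so \(\pi_1(Y)\) is finite and \(f\) lifts to the universal cover \(Y'\). Suppose we know that \(X\dashrightarrow Y'\) is birational. Then \(\pi_1(Y)\) acts faithfully on \(X\) by birational maps. These are automorphisms since \(K_X\) is ample, so \(Y'=Y\) by~\eqref{item:geometry}. As \(p_g(Y')\geq p_g(Y)\), we may therefore assume that \(Y\) is simply connected.

The formation of \(R^2\pi_*\OO_{\mathcal X}\) commutes with base change. By~\eqref{item:ordinary} and Nakayama's lemma, Frobenius is surjective on \(\HH^2(X,\OO_X)\). So the Cartier operator is bijective on \(\HH^0(X,K_X)\). Since \(f\) is separable, the map
\[
f^*\colon \HH^0(Y,K_Y)\longrightarrow \HH^0(X,K_X)
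\]
is injective and commutes with the Cartier operators. The Cartier operator of \(Y\) is then injective, hence bijective. Thus Lemma~\ref{lemma:slope} applies to both \(X\) and \(Y\). Since \(p_g(Y)>0\), it gives \(T_{\mathrm{cris}}(Y)\neq0\), and so \(T_\ell(Y)\neq0\).

Resolve \(f\) by blowing up points, and choose \(L\) so that \(Y\) and the resolution are defined over it. Then \(f^*T_\ell(Y)\) is a non-zero Galois submodule of \(V\), so it equals \(V\). By comparing dimensions, \(f^*\colon T_{\mathrm{cris}}(Y)\to T_{\mathrm{cris}}(X)\) is an isomorphism too. Its slope zero parts give \(p_g(Y)=p_g(X)\).

Every holomorphic \(2\)-form on \(X\) is thus pulled back from \(Y\), and all ratios of such forms lie in \(k(Y)\). They generate \(k(X)\) because \(K_X\) is very ample. Hence \(f\) is birational.
\end{proof}

\section{Rational maps from surfaces in projective space}
\label{sec:surfaces}

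Throughout this section, \(k\) is algebraically closed of characteristic \(p>0\), and \(S_j\) is the space of forms of degree \(j\) in \(x_0,\ldots,x_3\). We prove the following theorem.

\begin{theorem}
\label{theorem:surface}
Let \(X\subset\PP^3_k\) be a very general surface of degree \(d\geq5\). If \(f\colon X\dashrightarrow Y\) is a separable dominant rational map, then either \(f\) is birational or \(Y\) is rational.
\end{theorem}

\begin{observation}
\label{observation:forms}
Let \(X=\{F=0\}\) be any smooth surface of degree \(d\geq5\). Since \(\HH^1(X,\OO_X(j))=0\) for all \(j\), the conormal and Euler sequences show that \(\HH^0(X,\Omega^1_X(j))\) is a quotient of the kernel of
\(\HH^0(\OO_X(j-1))^{\oplus4}\to\HH^0(\OO_X(j))\). Therefore
\begin{equation}
\label{eq:forms}
\HH^0(X,\Omega^1_X(j))=0\quad(j\leq1),\qquad h^0(X,\Omega^1_X(2))\leq6.
\end{equation}

Let \(a,b\geq0\) be integers with \(a+b=d-4\). Then \(T_X(b)\cong\Omega^1_X(-a)\) has no non-zero sections. Put \(I=(F,\partial_0F,\ldots,\partial_3F)\), and consider
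\[
0\longrightarrow T_X(b)\longrightarrow T_{\PP^3}(b)|_X\longrightarrow\OO_X(d+b)\longrightarrow0 .
\]
The sections of the middle term form the space \(S_{b+1}^{\oplus4}/S_b\). They inject into \(S_{d+b}/FS_b\), with image \(I_{d+b}/FS_b\). We conclude that
\begin{equation}
\label{eq:ideal}
\dim I_{d+b}=4\dim S_{b+1},\qquad S_{d+b}/I_{d+b}\hookrightarrow\HH^1(X,T_X(b)).
\end{equation}
This holds whether or not \(p\) divides \(d\).
\end{observation}

\begin{remark}
\label{remark:scope}
Separability cannot be dropped from Theorem~\ref{theorem:surface}. The Frobenius morphism \(X\to X^{(p)}\) is one counterexample. Others are obtained by composing a projection \(X\to\PP^2\) with a dominant map to a unirational surface that is not rational~\cite{Shi}.

The theorem implies its complex counterpart~\cite{LP}. Spread out a complex map \(X\dashrightarrow Y\) of degree greater than one, with \(Y\) a smooth projective surface, over a finitely generated ring. For large \(p\), a geometric generic point of the reduction gives a separable map of the same degree from a very general surface. Its target is rational. So \(h^1(Y,\OO_Y)=h^0(Y,2K_Y)=0\) by semicontinuity, and \(Y\) is rational by Castelnuovo's criterion.
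\end{remark}

To handle targets of geometric genus zero, we study the maps
\[
m_r\colon S_d\longrightarrow S_{d+b}/I_{d+b},\qquad \xi\longmapsto r\xi\qquad(r\in S_b).
\]
We first bound their rank from below, and then relate it to the deformations of \(Y\).

\subsection*{The Jacobian ring of a surface of Fermat type}

\begin{proposition}
\label{proposition:rank}
Let \(F\) be very general of degree \(d\geq5\), and let \(a,b\geq0\) satisfy \(a+b=d-4\). For every non-zero \(r\in S_b\),
\[
\rk m_r\geq\binom{a+6}{3}-7 .
\]
\end{proposition}

\begin{proof}
Let \(U\) be the \(\overline{\FF}_p\)-variety of forms of degree \(d\) with smooth zero locus. By~\eqref{eq:ideal}, the spaces \(S_{d+b}/I_{d+b}\) form a vector bundle on \(U\). The pairs \((F,[r])\) violating the inequality form a closed subset of \(U\times\PP(S_b)\), whose image in \(U\) is closed. It therefore suffices to find one \(F\in U\) for which the inequality holds for all \(r\).

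Use the lexicographic order with \(x_3>x_2>x_1>x_0\). We will choose \(F\) so that the leading monomial of every non-zero element of \(I_{d+b}\) lies in
\[
\mathfrak a=(x_0^{d-1},\,x_1^{d-1},\,x_2^{d-1},\,x_3^{d-2}).
\]

If \(p\nmid d\), take \(F=\sum x_i^d\). Then \(I=(x_0^{d-1},\ldots,x_3^{d-1})\subset\mathfrak a\).

If \(p\mid d\), take \(F=x_0^d+x_0x_1^{d-1}+x_1x_2^{d-1}+x_2x_3^{d-1}\). Its partial derivatives are
\[
x_1^{d-1},\qquad x_2^{d-1}-x_0x_1^{d-2},\qquad x_3^{d-1}-x_1x_2^{d-2},\qquad -x_2x_3^{d-2},
\]
and \(x_0^d=F-2x_0\partial_0F-x_1\partial_1F+x_3\partial_3F\). In particular \(F\in U\). The initial ideal of \(I\) contains
\[
x_0^d,\quad x_1^{d-1},\quad x_2^{d-1},\quad x_3^{d-1},\quad x_2x_3^{d-2}.
\]
Among these five monomials, only the last two have a common multiple of degree at most \(2d-4\), and their least common multiple has degree \(d\). Since \(d+b\leq2d-4\), the five monomials have exactly
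\[
\dim S_b+4\dim S_{b+1}-\dim S_b=4\dim S_{b+1}
\]
monomial multiples of degree \(d+b\). By~\eqref{eq:ideal} these are all the leading monomials of \(I_{d+b}\), and they lie in \(\mathfrak a\).

In either case, let \(x^v\) be the leading monomial of \(r\). Comparing leading monomials, we see that \(m_r\) is injective on the span of the monomials \(x^u\) of degree \(d\) with \(x^{u+v}\notin\mathfrak a\). This condition says that \(u_i\leq s_i\) for all \(i\), where
\[
s_i=d-2-v_i\geq a+2\quad(i=0,1,2),\qquad s_3=d-3-v_3\geq a+1 .
\]
Let \(N_j\) be the coefficient of \(z^j\) in \(\prod_i(1+z+\cdots+z^{s_i})\), so that \(\rk m_r\geq N_d\). A product of symmetric unimodal polynomials with non-negative coefficients is symmetric and unimodal. Our product has degree \(\sum s_i=3d-5+a\), and
\[
a+3\leq d\leq 3d-8=(3d-5+a)-(a+3).
\]
Hence \(N_d\geq N_{a+3}\). Of the \(\binom{a+6}{3}\) monomials of degree \(a+3\), the inequalities \(u_i\leq s_i\) exclude at most seven: the powers \(x_i^{a+3}\) for \(i\leq2\), and the four multiples of \(x_3^{a+2}\).
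\end{proof}

\subsection*{Deformations of a rational map}

\begin{situation}
\label{situation:map}
Let \(X=\{F=0\}\) be very general of degree \(d\geq5\). Then \(\Pic X=\ZZ\cdot\OO_X(1)\) by Deligne's form of Noether's theorem~\cite[Exp.~XI and XIX]{SGA7}. Let \(Y\) be a smooth projective surface such that
\[
K_Y\text{ is nef},\qquad \HH^1(Y,\OO_Y)=\HH^2(Y,\OO_Y)=0,
\]
and let \(f\colon X\dashrightarrow Y\) be separable and dominant. Its domain \(X^\circ\) has finite complement. We extend line bundles on \(X^\circ\), and sections of vector bundles defined on \(X\), across this finite set without further mention.

Write \(f^*K_Y=\OO_X(a)\). Restricting to a plane section inside \(X^\circ\) shows that \(a\geq0\). The determinant of \(df\colon T_{X^\circ}\to f^*T_Y\) is non-zero because \(f\) is separable. It is given by a form \(r\in S_b\), where \(b=d-4-a\geq0\). The adjugate of \(df\) is an injective map
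\begin{equation}
\label{eq:adjugate}
\alpha\colon f^*T_Y\longrightarrow T_X(b)|_{X^\circ},\qquad \alpha\circ df=r .
\end{equation}
Since \(T_X(b)\) has no non-zero sections, we obtain
\begin{equation}
\label{eq:rigid}
\HH^0(X^\circ,f^*T_Y)=0,\qquad \HH^0(Y,T_Y)=0 .
\end{equation}
\end{situation}

\begin{proposition}
\label{proposition:deformation}
In Situation~\textup{\ref{situation:map}}, we have \(\rk m_r\leq h^1(Y,T_Y)\).
\end{proposition}

\begin{proof}
Embed \(Y\) in \(\PP^M\) by a complete linear system. Then \(f\) is given by sections \(g=(g_0,\ldots,g_M)\) of some \(\OO_X(\delta)\). They are linearly independent and have no common zero on \(X^\circ\).

We construct a parameter scheme over \(\overline{\FF}_p\). Let \(U\) be as in the proof of Proposition~\ref{proposition:rank}. Let \(P\to U\) parameterize \((M+1)\)-tuples \(g'\) of linearly independent sections of \(\OO_{X'}(\delta)\), up to a common scalar, where \(X'=\{F'=0\}\). Let \(H\) be the Hilbert scheme of subschemes \(Y'\subset\PP^M\) with the Hilbert polynomial of \(Y\). For large \(j\), the equations of degree \(j\) of the \(Y'\) form a vector bundle on \(H\) and generate their ideal sheaves. Let
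\[
\mathcal M\subset P\times H
\]
be the closed subscheme on which all these equations vanish after substituting \(g'\). The triple \((F,[g],Y)\) is a point \(x\in\mathcal M(k)\). Let \(T\) be the Zariski tangent space of \(\mathcal M_k\) at \(x\).

Choose an irreducible component \(W\) of \(\mathcal M\) through the image of \(x\). It dominates \(U\), since \(F\) is very general. The connected group \(\PGL_{M+1}\) preserves \(W\), and it acts on the fibers of \(W\to U\) with trivial stabilizers. Hence
\begin{equation}
\label{eq:lower}
\dim T\geq\dim W\geq\dim S_d+\dim\PGL_{M+1}.
\end{equation}

Let \(T_0\) be the kernel of the projection \(T\to\HH^0(Y,N_{Y/\PP^M})\) to the tangent space of the Hilbert scheme. The Euler sequence and the vanishing of \(\HH^1(Y,\OO_Y)\) give \(h^0(Y,T_{\PP^M}|_Y)=\dim\PGL_{M+1}\). By the normal bundle sequence,
\[
h^0(Y,N_{Y/\PP^M})\leq\dim\PGL_{M+1}+h^1(Y,T_Y).
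\]
Together with~\eqref{eq:lower}, this yields
\begin{equation}
\label{eq:kernel}
\dim T_0\geq\dim S_d-h^1(Y,T_Y).
\end{equation}

An element of \(T_0\) consists of a first-order deformation \(X_\epsilon=\{F+\epsilon\xi=0\}\) and a lift \(g_\epsilon\) of \(g\), up to a scalar. The lift defines a morphism \(f_\epsilon\colon X^\circ_\epsilon\to Y\) extending \(f\). We claim that sending this element to \(\xi\) embeds \(T_0\) in \(\ker m_r\).

Suppose that \(\xi=0\). Then \(f_\epsilon\) is a deformation of \(f\) with fixed source and target, so it is constant by~\eqref{eq:rigid}. Thus \(g_\epsilon\) is the product of \(g\) with a unit of \(\HH^0(X^\circ,\OO)[\epsilon]=k[\epsilon]\), and the tangent vector is zero. This proves injectivity.

For arbitrary \(\xi\), let \(\kappa\in\HH^1(X,T_X)\) be the Kodaira--Spencer class of \(X_\epsilon\). The existence of \(f_\epsilon\) means that \(df(\kappa)=0\) in \(\HH^1(X^\circ,f^*T_Y)\). Applying~\eqref{eq:adjugate}, we find that \(r\kappa\) vanishes in \(\HH^1(X^\circ,T_X(b))\). The restriction map
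\[
\HH^1(X,T_X(b))\longrightarrow\HH^1(X^\circ,T_X(b))
\]
is injective, since a vector bundle on \(X\) has depth two at every closed point. So \(r\kappa=0\) on \(X\). This class is the image of \(r\xi\) under the injection in~\eqref{eq:ideal}, and hence \(m_r(\xi)=0\).

The claim and~\eqref{eq:kernel} prove the proposition.
\end{proof}

We can now prove the main theorem, using one estimate that is established afterwards.

\begin{proof}[Proof of Theorem~\ref{theorem:surface}]
We may assume that \(Y\) is smooth, projective and of positive dimension. Holomorphic \(1\)-forms on \(Y\) inject into \(\HH^0(X,\Omega^1_X)=0\). If \(Y\) is a curve, it is therefore rational. Assume that \(Y\) is a surface.

(i) Suppose that \(p_g(Y)>0\). We check the hypotheses of Theorem~\ref{theorem:criterion} for the universal family of smooth surfaces of degree \(d\).
\begin{enumerate}
\item In every characteristic, the geometric monodromy group is the full orthogonal group of \(V\); see \cite[4.4.1]{Del} and \cite[Thm.~11.4.9]{KS}. Thus \(G^\circ=\mathrm{SO}(V)\), which acts irreducibly since \(\dim V\geq3\).
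\item A general hypersurface is ordinary~\cite{Ill90}. In particular, Frobenius is bijective on its \(\HH^2(\OO)\).
\item The surface \(X\) is simply connected by the Lefschetz theorem, and \(K_X=\OO_X(d-4)\) is very ample. Its automorphisms preserve \(\OO_X(1)\), so they are linear. A generic surface of degree at least three has no non-trivial linear automorphism, in any characteristic~\cite{MM,Poo}.
\end{enumerate}
Hence \(f\) is birational.

(ii) Suppose that \(p_g(Y)=0\) and that \(Y\) is not rational. As in the proof of Theorem~\ref{theorem:criterion}, \(\pi_1(Y)\) is finite, so \(b_1(Y)=0\). The Picard scheme is smooth because \(\HH^2(Y,\OO_Y)=0\), and therefore \(\HH^1(Y,\OO_Y)=0\). A birationally ruled surface with \(b_1=0\) is rational. So \(Y\) is not birationally ruled, and it has a smooth minimal model with nef canonical class~\cite{Bad}.

Replacing \(Y\) by this model puts us in Situation~\ref{situation:map}. Propositions~\ref{proposition:rank} and~\ref{proposition:deformation} give
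\[
h^1(Y,T_Y)\geq\binom{a+6}{3}-7 .
\]
This contradicts Proposition~\ref{proposition:moduli} below.
\end{proof}

The remaining estimate is an analogue of the bound of Guerra and Pirola~\cite{GP} on the number of moduli of a complex surface with \(p_g=0\).

\begin{proposition}
\label{proposition:moduli}
In Situation~\textup{\ref{situation:map}}, we have \(h^1(Y,T_Y)<\binom{a+6}{3}-7\).
\end{proposition}

\begin{proof}
We have \(\chi(\OO_Y)=1\) and \(c_2(Y)=2+b_2(Y)\geq3\). Noether's formula gives \(0\leq K_Y^2\leq9\). Put \(E=\Omega^1_Y\otimes K_Y\) and \(e=h^0(Y,E)=h^2(Y,T_Y)\). By Riemann--Roch and~\eqref{eq:rigid},
\begin{equation}
\label{eq:RR}
h^1(Y,T_Y)=10-2K_Y^2+e .
\end{equation}
Since \(f\) is separable, \(f^*E\) is a subsheaf of \(\Omega^1_X(a)|_{X^\circ}\). So~\eqref{eq:forms} gives \(h^1(Y,T_Y)\leq10\) if \(a\leq1\), and \(h^1(Y,T_Y)\leq16\) if \(a=2\). The number \(\binom{a+6}{3}-7\) equals \(13\), \(28\), \(49\) for \(a=0,1,2\), so these cases are done.

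Assume from now on that \(a\geq3\). Then \(\binom{a+6}{3}-7\geq77\), and we may suppose that \(e>0\). Let \(L\subset E\) be the saturated line subsheaf containing a chosen non-zero section. As \(\det E=3K_Y\), the quotient \(E/L\) embeds in \(3K_Y-L\). Hence
\[
e\leq h^0(Y,L)+h^0(Y,3K_Y-L).
\]

\textbf{Case 1.} Suppose that \(h^0(Y,3K_Y-L)=0\). Write \(f^*L=\OO_X(l)\). The inclusion \(L\subset E\) gives a non-zero section of \(\Omega^1_X(a-l)\), so \(l\leq a-2\) by~\eqref{eq:forms}. Therefore \(e\leq h^0(X,\OO_X(l))\leq\binom{a+1}{3}\), and
\[
h^1(Y,T_Y)\leq10+\binom{a+1}{3}<\binom{a+6}{3}-7 .
\]

\textbf{Case 2.} Suppose that \(h^0(Y,3K_Y-L)>0\), and put \(P_3=h^0(Y,3K_Y)\). The addition map \(|L|\times|3K_Y-L|\to|3K_Y|\) has finite fibers, so \(e\leq P_3+1\). Let \(\Sigma\subset\PP^{P_3-1}\) be the image of \(Y\) under \(|3K_Y|\). It is not contained in a hyperplane.
\begin{itemize}
\item If \(\Sigma\) is a surface, then \(P_3-2\leq\deg\Sigma\leq9K_Y^2\), the second inequality because \(K_Y\) is nef. By~\eqref{eq:RR},
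\[
h^1(Y,T_Y)\leq13+7K_Y^2\leq76 .
\]
\item If \(\Sigma\) is a curve, a general hyperplane meets it in \(\deg\Sigma\geq P_3-1\) distinct points. The corresponding member of \(|\OO_X(3a)|\) contains a curve above each of these points. The class of every curve on \(X\) is a positive multiple of \(\OO_X(1)\), so \(P_3-1\leq3a\). The same bound is clear if \(\Sigma\) is a point. By~\eqref{eq:RR},
\[
h^1(Y,T_Y)\leq3a+12 .
\]
\end{itemize}
Both \(76\) and \(3a+12\) are smaller than \(\binom{a+6}{3}-7\) when \(a\geq3\).
\end{proof}

\subsection*{Hypersurfaces of higher dimension}

\begin{theorem}
\label{theorem:higher}
Let \(X\subset\PP^{n+1}_k\) be a very general hypersurface of degree \(d\geq5\), with \(n\geq3\). If \(f\colon X\dashrightarrow Y\) is separable and dominant and \(\dim Y\leq2\), then \(Y\) is rational.
\end{theorem}

\begin{proof}
We may take \(Y\) smooth and projective. We have \(\HH^0(X,\Omega^i_X)=0\) for \(0<i<n\) by \cite[Exp.~XI]{SGA7}, so \(Y\) has no non-zero holomorphic forms of degree one or two. This settles the case of curves. If \(Y\) is a surface, it shows that \(p_g(Y)=0\).

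Rationality is unaffected by enlarging the algebraically closed field \(k\). We may thus choose a linear embedding \(\PP^3\hookrightarrow\PP^{n+1}\) whose coefficients are algebraically independent over a field of definition of \(X\), \(Y\) and \(f\). The coefficients of the equation of \(X'=X\cap\PP^3\) are independent linear forms in those of \(X\), so \(X'\) is very general. At a general point of \(X'\), its tangent plane is a general plane in the tangent space of \(X\), and is therefore complementary to the kernel of \(df\). Hence \(f|_{X'}\) is separable and dominant. It is not birational, because \(p_g(X')>0=p_g(Y)\). By Theorem~\ref{theorem:surface}, \(Y\) is rational.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bad}
L.~B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem{Del}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

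\bibitem{SGA7}
P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique \textup{(SGA 7 II)}}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{GP}
L.~Guerra and G.~P.~Pirola, \emph{On rational maps from a general surface in \(\PP^3\) to surfaces of general type}, Adv. Geom. \textbf{8} (2008), 289--307.

\bibitem{Ill79}
L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{12} (1979), 501--661.

\bibitem{Ill90}
L.~Illusie, \emph{Ordinarit\'e des intersections compl\`etes g\'en\'erales}, The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990.

\bibitem{KM}
N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

\bibitem{KS}
N.~Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.

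\bibitem{LLZ}
Y.~Lee, Y.~Luo and D.-Q.~Zhang, \emph{Morphisms from a very general hypersurface}, arXiv preprint.

\bibitem{LP}
Y.~Lee and G.~P.~Pirola, \emph{On subfields of the function field of a general surface in \(\PP^3\)}, Int. Math. Res. Not. IMRN (2015), no.~24, 13245--13259.

\bibitem{MM}
H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1964), 347--361.

\bibitem{Poo}
B.~Poonen, \emph{Varieties without extra automorphisms. III. Hypersurfaces}, Finite Fields Appl. \textbf{11} (2005), 230--268.

\bibitem{Shi}
T.~Shioda, \emph{An example of unirational surfaces in characteristic \(p\)}, Math. Ann. \textbf{211} (1974), 233--236.

\end{thebibliography}

\end{document}
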